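\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Releasing Colors: Nearly Tight Recourse in Dynamic Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the \emph{recourse} of $(\Delta+C)$-edge-coloring: the number of edges that must change color when one edge is inserted into a properly colored $n$-vertex graph of maximum degree $\Delta$. Chang, He, Li, Pettie and Uitto proved a lower bound that is linear in $\Delta/C$. The published upper bounds, which use multi-step Vizing chains, are at least quadratic in $\Delta/C$. Matching bounds were known when $C$ is a constant fraction of $\Delta$.

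We show that the linear dependence is the right one, up to a factor of $\log^2(\Delta/C)$, for all $C\ge K\Delta^{2/3}\log^2\Delta$, where $K$ is an absolute constant. In this range a deterministic polynomial-time algorithm extends \emph{any} coloring to a new edge with recourse
$O\big(\frac{\Delta}{C}\log^2\frac{2\Delta}{C}\,\log n\big)$.
For $(1+\epsilon)\Delta$ colors this is $O(\epsilon^{-1}\log^2(2/\epsilon)\log n)$, where the earlier bounds were $O(\epsilon^{-4}\log n)$ and $\epsilon^{-2}\,\mathrm{polylog}(n)$.

The edges we recolor do not form a chain. Our main tool is a \emph{release}, a nested system of fan rotations that frees a prescribed color at a prescribed vertex. Releases allow all the alternating paths that we use to share one color, and this is what saves a factor of $\Delta/C$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

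A proper edge coloring gives different colors to edges with a common endpoint.\footnote{Graphs are simple, and $\log$ is the logarithm to base $2$.} A graph of maximum degree $\Delta$ needs at least $\Delta$ colors, and Vizing~\cite{Viz64} proved that $\Delta+1$ colors are enough. His proof colors one edge at a time. To make room for the new edge it changes the colors on a \emph{fan} of edges around one vertex, and on a path whose edges alternate between two colors. This path may pass through most of the graph. It is therefore natural to ask how many changes are really needed.

The question comes up in several models. In the static model, small \emph{augmenting subgraphs} lead to fast algorithms~\cite{BD24,BCSZ25}. In the distributed model they allow many edges to be colored at the same time~\cite{SV19,Ber22,Chr23}. In the dynamic model, which is our focus, edges are inserted and deleted, the maximum degree stays at most $\Delta$, and a proper coloring with $\Delta+C$ colors has to be maintained. The number of old edges that change color in an update is its \emph{recourse}. We bound the recourse in the worst case, with no assumption on the coloring that is in place when the edge arrives. We write $\epsilon=C/\Delta$.

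Chang, He, Li, Pettie and Uitto~\cite{CHLPU18} constructed colorings for which one insertion costs $\Omega(\epsilon^{-1}\log n)$ recolorings, once $n$ is large compared to $\Delta$. Most upper bounds use \emph{multi-step Vizing chains}, which cut a long alternating path short and start a new fan and path at the cut. Duan, He and Zhang~\cite{DHZ19} obtained recourse $\epsilon^{-2}\,\mathrm{polylog}(n)$ for $C\ge\sqrt{\Delta}\,\mathrm{polylog}(n)$. For $C=1$, Bernshteyn~\cite{Ber22} obtained $O(\Delta^6\log^2 n)$ and Christiansen~\cite{Chr23} obtained $O(\Delta^7\log n)$. Bernshteyn and Dhawan~\cite{BD24} proved a bound of $O(\epsilon^{-4}\log n)$ for all $C$. These results give the correct dependence on $n$, but their dependence on $\epsilon^{-1}$ is quadratic or worse.

Sadeh and Kaplan~\cite{SK26} recently took up the problem of matching the lower bound. They replaced Vizing chains by a \emph{shift-tree} and obtained recourse $O\big(\log n/\log\frac{\Delta+C}{\Delta-C}\big)$ for $C\ge 0.62\Delta+1$, which is tight when $\Delta-C=O(n^{1-\delta})$ for a constant $\delta>0$. Their main open question is whether such a technique can reach smaller palettes. They also showed that algorithms that only shift colors along a chain can be much worse than general ones on particular inputs. Table~\ref{table:results} in Appendix~\ref{sec:related} lists these results.

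\medskip
\textbf{We make the following contributions.}
\begin{enumerate}
\item We determine the worst-case recourse up to a factor of $O(\log^2(\Delta/C))$ for palettes down to $\Delta+\widetilde O(\Delta^{2/3})$ colors (Theorem~\ref{thm:main} and Corollary~\ref{cor:tight}). As far as we know, this is the first bound for arbitrary colorings that is subquadratic in $\epsilon^{-1}$. The algorithm is deterministic, and its condition on $C$ does not involve $n$.

\item We introduce \emph{releases} (Definition~\ref{def:patch}). A release frees a color at a vertex by rotating a cycle of a fan, where each step of the cycle may itself rely on a release. We prove that whenever many fans end at the same vertex, that vertex can release many colors cheaply, and this lets the fans spread out (Lemmas~\ref{lem:cycles} and~\ref{lem:load}). Releases are applied away from the uncolored edge, so the algorithm is not shift-based in the sense of~\cite{SK26}.
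\end{enumerate}
We do not settle the whole problem. The factor $\log^2(\Delta/C)$ remains, and our proof does not apply to small values of $C$ such as $C=1$.

\medskip
\textbf{Paper organization:} Section~\ref{sec:overview} states the results and explains the ideas informally. Section~\ref{sec:conclusions} discusses open questions. Appendix~\ref{sec:related} compares with other work and credits the ideas that we borrow. Appendix~\ref{sec:analysis} contains the complete proofs.

\section{Overview of Technique and Results}
\label{sec:overview}

Deleting an edge leaves a proper coloring proper, so only insertions need attention. Throughout, $G$ is the graph after an insertion, $e_0$ is the new edge, and $\chi$ is a proper coloring of $G-e_0$ with $k=\Delta+C$ colors. A color is \emph{available} at a vertex if no edge at that vertex has it. Every vertex has at least $C$ available colors.

\begin{theorem}[Nearly Tight Recourse]
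\label{thm:main}
There is an absolute constant $K$ with the following property. Let $1\le C\le\Delta$ be integers with
\[
C\ \ge\ K\Big(\frac{\Delta}{C}\Big)^2\log^6\frac{2\Delta}{C}.
\]
Let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$, and let $\chi$ be a proper $(\Delta+C)$ edge coloring of $G-e_0$. Then $G$ has a proper $(\Delta+C)$ edge coloring that differs from $\chi$ on
\[
O\Big(\frac{\Delta}{C}\cdot\log^2\frac{2\Delta}{C}\cdot\log\Big(2+\frac nC\Big)\Big)
\]
edges. It can be found deterministically in time polynomial in $n$ and $\Delta$.
\end{theorem}

After adjusting $K$, the hypothesis holds for $K\Delta^{2/3}\log^2\Delta\le C\le\Delta$ and $\Delta\ge2$. In terms of $\epsilon$ it reads $\Delta\ge K\epsilon^{-3}\log^6(2/\epsilon)$. Applying the theorem at each insertion gives a deterministic fully dynamic algorithm for $(1+\epsilon)\Delta$ edge coloring with worst-case recourse $O(\epsilon^{-1}\log^2(2/\epsilon)\log n)$.

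We compare this with the known lower bound. We quote it in the form of~\cite{SK26}, which corrects the expression inside the logarithm.

\begin{theorem}[Lower Bound~\cite{CHLPU18,SK26}]
\label{thm:lower}
Let $1\le C\le\Delta/3$ and $n\ge\Delta+C+2$. There are an $n$-vertex graph $G$ of maximum degree at most $\Delta$, an edge $e_0$, and a proper $(\Delta+C)$ edge coloring of $G-e_0$, such that extending the coloring to $e_0$ requires recourse $\Omega\big(\frac{\Delta}{C}\log\frac{Cn}{\Delta^2}\big)$.
\end{theorem}

\begin{corollary}[Tightness]
\label{cor:tight}
Suppose that $C\le\Delta/3$ satisfies the hypothesis of Theorem~\ref{thm:main}, and that $n\ge\Delta^3/C^2$. Then the worst-case recourse of one insertion is
\[
\Omega\Big(\frac{\Delta}{C}\log\frac nC\Big)\qquad\text{and}\qquad O\Big(\frac{\Delta}{C}\log^2\frac{\Delta}{C}\,\log\frac nC\Big).
\]
\end{corollary}

\begin{proof}
We have $n/C\ge(\Delta/C)^3$, so $Cn/\Delta^2=(n/C)/(\Delta/C)^2\ge(n/C)^{1/3}$. Now apply Theorems~\ref{thm:main} and~\ref{thm:lower}.
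\end{proof}

The rest of this section describes the proof of Theorem~\ref{thm:main} informally. Let $q=\lceil k/C\rceil$, which is of order $\Delta/C$. We ignore factors that are polylogarithmic in $q$.

\medskip
\textbf{Keeping one color fixed.} Like earlier algorithms, we move the uncolored edge along alternating paths, and we show that the number of places it can reach keeps doubling until some path ends. If both colors change from one path to the next, then about $C^2$ paths start at a reached place and up to $k^2$ paths pass through a vertex. This count needs paths of length $q^2$ to produce a doubling.

We use one color $\alpha$ in all of our paths. Then $C$ paths start at a vertex, one for each available color, and at most $2k$ pass through a vertex. So paths of length $O(q)$ should be enough. The difficulty is that the previous path has moved the color $\alpha$ to other edges. A new path that meets the previous one no longer follows its course in $\chi$, and the count fails. All $C$ paths from the current vertex may do this.

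\medskip
\textbf{A fan between two paths.} Suppose that the uncolored edge is $uv$ and that $\alpha$ is available at $u$. Before starting a path we shift colors in a fan around $u$, which moves the uncolored edge to some $uw$. There are $\Omega(C)$ choices of $w$, and hence $\Omega(C^2)$ choices of the next path. The recently recolored part of the graph has about $q$ vertices and blocks about $qk$ paths, so most choices are unblocked when $C\gg q^2$. The older parts cause no trouble, because the doubling makes them small compared to the current generation.

The fan creates a new problem. The fans around different vertices $u$ may end in the same few vertices $w$, and then we lose the factor of $q$ that we have just gained. Releases solve this problem.

\begin{definition}[Patch, Release]
\label{def:patch}
A \emph{patch} with \emph{support} $Y\subseteq V(G)$ is a proper $k$ edge coloring of $G-e_0$ that differs from $\chi$ on fewer than $|Y|$ edges, each of which has both ends in $Y$. The patch \emph{releases} the color $c$ at $w$ if $w\in Y$ and $c$ is available at $w$ in the patch.
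\end{definition}

\textbf{Crowded vertices release many colors.} A fan around $u$ that cannot complete the coloring eventually runs into a cycle. Rotating the colors around the cycle is a patch, and for each edge $uw$ of the cycle it releases the color $\chi(uw)$ at $w$. We let the fans end on such cycles. If many fans end at $w$, then $w$ can release many different colors. For the purpose of building fans, $w$ now behaves like a vertex with more than $C$ available colors. Every fan that passes through $w$ gains new continuations, and we repeat the argument with the larger fans. Since there are only $k$ colors, the process stops, and at that point no vertex is crowded.

\medskip
\textbf{Controlling the cost.} A rotation at a later stage calls one release for each step of its cycle, so the costs multiply. We keep them in check by an invariant: \emph{a vertex that offers $d$ colors releases each of them with a support of at most $d/C$ vertices}. No release then costs more than $q$. Lemma~\ref{lem:cycles} shows that every fan reaches a set of $s$ edges, for some $s=\Omega(C)$, whose colors can be released at cost $O((s/C)\log q)$. Thus long cycles come with proportionally many edges. The extra factor of $\log q$ is paid for by the crowding, since we enlarge the offer of a vertex only when it is overloaded by more than this factor.

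\section{Conclusions and Open Questions}
\label{sec:conclusions}

We have shown that the lower bound of~\cite{CHLPU18} is nearly tight once the number of extra colors is slightly above $\Delta^{2/3}$. The main remaining question is: \emph{does recourse $\widetilde O(\Delta)\log n$ suffice with $\Delta+1$ colors?} Our proof needs many available colors in two places. The paths offered by one fan must outnumber the paths that the recent recolorings block, and the patches inside a release must be kept disjoint. Both steps require $C\gg q^2$.

\emph{Can the factor $\log^2(\Delta/C)$ be removed?} One logarithm is lost in finding short cycles (Lemma~\ref{lem:cycles}). The other is lost because fans of many different sizes may end at one vertex (Lemma~\ref{lem:load}). We know of no example that requires either loss.

Finally, our algorithm searches a large part of the graph and applies patches away from the uncolored edge. It would be interesting to make its running time comparable to its recourse, and to know whether any shift-based algorithm has recourse subquadratic in $\Delta/C$.

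\appendix

\section{Related Work and Table of Recourse Bounds}
\label{sec:related}

Table~\ref{table:results} lists bounds for extending an arbitrary given coloring by one edge.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
Reference & Extra colors & Recourse\\
\hline\hline
\cite{Viz64} & $C=1$ & $O(n)$\\
\cite{Ber22} & $C=1$ & $O(\Delta^6\log^2n)$\\
\cite{Chr23} & $C=1$ & $O(\Delta^7\log n)$\\
\cite{BCSZ25} & $C=1$ & $(\Delta^2+\sqrt{\Delta n})\,\mathrm{polylog}(n)$\\
\cite{BD24} & $C\ge1$ & $O(\epsilon^{-4}\log n)$\\
\cite{DHZ19} & $C\ge\sqrt\Delta\,\mathrm{polylog}(n)$ & $\epsilon^{-2}\,\mathrm{polylog}(n)$\\
\cite{SK26} & $C\ge0.62\Delta+1$ & $O\big(\log n/\log\frac{\Delta+C}{\Delta-C}\big)$\\
\hline
\textbf{Theorem~\ref{thm:main}} & $C\ge K\Delta^{2/3}\log^2\Delta$ & $O\big(\epsilon^{-1}\log^2(2/\epsilon)\log(2+n/C)\big)$\\
\hline\hline
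\cite{CHLPU18} & $1\le C\le\Delta/3$ & $\Omega\big(\epsilon^{-1}\log(Cn/\Delta^2)\big)$\\
\hline
\end{tabular}
\caption{Worst-case recourse with $\Delta+C$ colors, where $\epsilon=C/\Delta$. The last row is a lower bound.}
\label{table:results}
\end{table}

A dynamic algorithm may escape the lower bound by never producing a hard coloring. Algorithms based on the nibble method do so. For large enough $\Delta$ they have expected recourse $\mathrm{poly}(1/\epsilon)$ against an oblivious adversary~\cite{BGW21,BCPS24}, and Ghaffari and Peng~\cite{GP26} recently obtained expected update time $\mathrm{poly}(1/\epsilon)$ for $\Delta\ge\widetilde\Theta(\epsilon^{-2})$. These guarantees rely on the distribution of the maintained coloring and do not apply to a given one. Dynamic edge coloring of forests is studied in~\cite{KNS26}.

We borrow several ideas. Truncating alternating paths and counting the places reached goes back to~\cite{DHZ19,SV19,GP20,Ber22,Chr23}, and the shift-tree of~\cite{SK26} also grows a family of partial recolorings generation by generation. Inverting a cycle of a fan is a standard operation in work on Kempe equivalence~\cite{BDKLN21,Nar23}. Lemma~\ref{lem:cycles} is related to results on short cycles in digraphs of large out-degree~\cite{CS83}. Its proof passes to smaller subsets until expansion holds, in the manner of Koml\'os and Szemer\'edi~\cite{KS96}. We are not aware of earlier use of nested rotations to spread out the ends of fans.

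\section{Analysis of the Release Algorithm (Formal Section)}
\label{sec:analysis}

This section proves Theorem~\ref{thm:main} and uses no outside results.

\subsection{Definitions and Observations}

\begin{definition}[Notation]
\label{def:notation}
Let $G$, $e_0$ and $\chi$ be as in Theorem~\ref{thm:main}, and let $k=\Delta+C$. We write $A(v)$ for the set of colors available at $v$ under $\chi$, and we fix a subset $A_0(v)\subseteq A(v)$ of size $C$. For $c\notin A(v)$, let $v^c$ be the other end of the edge at $v$ that has color $c$ under $\chi$. For $c\in A(v)$ there is no such vertex, and every condition of the form $v^c\notin X$ is regarded as true. We use the parameters
\begin{gather*}
q=\lceil k/C\rceil,\qquad \lambda=\lceil\log(2q)\rceil,\qquad \eta=\frac1{20\lambda},\qquad W=600\lambda^2,\\
\ell=8qW,\qquad D=2\ell+40q\lambda,\qquad h=20\lambda,\qquad B=(h+1)D.
\end{gather*}
\end{definition}

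Here $W$ will bound the crowding at a vertex, $2\ell$ the length of a path, and $D$ the growth of a recoloring in one round. The last $h$ rounds count as recent, and $B$ is the number of vertices that a release must be able to avoid.

We have $2\le q\le3\Delta/C$ and $2\le\lambda\le4\log(2\Delta/C)$. So, for a suitable $K$, the hypothesis of Theorem~\ref{thm:main} gives $C\ge10^9q^2\lambda^6$. We use this assumption only through the next observation.

\begin{observation}[Parameters]
\label{obs:parameters}
The following inequalities hold.
\begin{align}
2Bk&\le\eta^2C^2/(2\lambda),\label{eq:popular}\\
64qB&\le C,\label{eq:recent}\\
2^{1-h}D\,(1+q/\eta+2qW)&\le1/4.\label{eq:old}
\end{align}
\end{observation}

\begin{proof}
We have $D\le10^4q\lambda^2$ and $B\le2.1\cdot10^5q\lambda^3$, which gives~\eqref{eq:recent}. Since $k\le qC$, the left side of~\eqref{eq:popular} is at most $4.2\cdot10^5q^2\lambda^3C$. The right side is $C^2/(800\lambda^3)\ge10^6q^2\lambda^3C$. For~\eqref{eq:old}, the bracket is at most $1300q\lambda^2$, and both $q$ and $\lambda$ are at most $2^{\lambda-1}$. So the left side is at most $2^{1-20\lambda}\cdot2^{24}\cdot2^{6\lambda-6}\le2^{-9}$.
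\end{proof}

\begin{observation}[Injectivity]
\label{obs:injective}
For fixed $v$ the map $c\mapsto v^c$ is injective, because $G$ is simple. For fixed $c$ the map $v\mapsto v^c$ is injective, because $\chi$ is proper.
\end{observation}

\begin{observation}[Disjoint Patches]
\label{obs:disjoint}
Let $\psi$ be a proper partial coloring that differs from $\chi$ only on edges with both ends in a set $Y_0$. Take patches with supports $Y_1,\dots,Y_r$, where $Y_0,Y_1,\dots,Y_r$ are pairwise disjoint. Making all of their changes in $\psi$ gives a proper partial coloring. Indeed, the edges at a vertex of $Y_i$, for $i\ge1$, are then colored exactly as in the $i$-th patch, and the edges at any other vertex are colored as in $\psi$.
\end{observation}

Until the end of Section~\ref{sec:load} we fix a set $F$ of \emph{forbidden} vertices.

\begin{definition}[Releasable]
\label{def:releasable}
Let $w\notin F$ and $t\ge1$. A color $c$ is \emph{$t$-releasable} at $w$ if the following holds for every vertex set $X$ with $|X|\le B-t$, $w\notin X$ and $w^c\notin X$. Some patch releases $c$ at $w$ and has a support of size at most $t$ that is disjoint from $X\cup F$.
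\end{definition}

A $t$-releasable color is also $t'$-releasable for $t'\ge t$. A color in $A(w)$ is $1$-releasable at $w$, by the patch $\chi$ with support $\{w\}$.

\begin{definition}[Stock]
\label{def:stock}
A \emph{stock} of a vertex $w\notin F$ is a set $N$ of colors, of size $2^jC$ for some integer $j\ge0$, such that every color in $N$ is $(|N|/C)$-releasable at $w$.
\end{definition}

The set $A_0(w)$ is a stock. Since $k\le qC$, stocks have at most $\lambda$ different sizes. The algorithm keeps a current stock $Z(w)$ for every $w\notin F$.

\subsection{Ladders}
\label{sec:ladders}

In this subsection and the next we fix the stocks and a vertex $u\notin F$. A color $c$ is \emph{live} if $u^c\notin F$. A live color $c\notin A(u)$ has two \emph{moves}, the stocks $A_0(u^c)$ and $Z(u^c)$. Colors in $A(u)$ have no moves. The \emph{price} of a move $N$ is $|N|/C$. If $c'$ belongs to a move of $c$, then a fan around $u$ can step from $c$ to $c'$: we release $c'$ at $u^c$ and put it on the edge $uu^c$.

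A ladder certifies that a color can be reached by such steps in many ways.

\begin{definition}[Ladder]
\label{def:ladder}
A \emph{ladder} consists of pairwise disjoint sets $U_0,U_1,\dots,U_m$ of live colors and numbers $p_1,\dots,p_m$, with the following property. For every $i\ge1$ and $c'\in U_i$, more than $2B$ colors of $U_0\cup\dots\cup U_{i-1}$ have a move of price $p_i$ that contains $c'$. The \emph{base} of the ladder is $U_0$, its \emph{span} is $U_0\cup\dots\cup U_m$, and its \emph{price} is $p_1+\dots+p_m$.
\end{definition}

\begin{lemma}[Descending a Ladder]
\label{lem:descend}
Let $c^*$ be in the span of a ladder of price at most $p$, and let $X$ be a vertex set with $u\in X$ and $|X|\le B-p$. Then the span contains distinct colors $c_1,\dots,c_r=c^*$, with $c_1$ in the base, such that for each $i<r$ the vertex $u^{c_i}$ exists and some patch releases $c_{i+1}$ at $u^{c_i}$. The supports of these patches are pairwise disjoint, are disjoint from $X\cup F$, and have total size at most $p$.
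\end{lemma}

\begin{proof}
We choose the colors in reverse order, starting from $c^*$. Let the last chosen color be $c'\in U_j$. If $j=0$ we stop. Otherwise, let $X'$ be the union of $X$ and the supports chosen so far. These supports were charged to prices with distinct indices larger than $j$, so $|X'|\le B-p_j$.

More than $2B$ colors $c$ in $U_0\cup\dots\cup U_{j-1}$ have a move of price $p_j$ that contains $c'$. By Observation~\ref{obs:injective}, at most $|X'|$ of them have $u^c\in X'$, and at most $|X'|$ have $(u^c)^{c'}\in X'$. Choose a color $c$ for which neither happens. As $c'$ is $p_j$-releasable at $u^c$, it is released there by a patch whose support has size at most $p_j$ and avoids $X'\cup F$. Charge this support to $p_j$ and continue from $c$. The index $j$ decreases at every step, so the colors are distinct and the supports have total size at most $p$.
\end{proof}

The next lemma grows a ladder whose price is proportional to its span, until the span is almost closed under moves.

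\begin{lemma}[Growing a Ladder]
\label{lem:grow}
Let $S$ be a set of live colors, and let $E\subseteq S$ with $|E|\ge C/2$. We can find a ladder with base $E$, span $U\subseteq S$ and price at most $2|U|/(\eta C)$, together with a nonempty set $U'\subseteq U$, such that every move $N$ of every color in $U'$ satisfies
\[
|N\setminus U'|\ \le\ |N\setminus S|+2\eta|N|.
\]
\end{lemma}

\begin{proof}
Start with the ladder that consists of $E$ alone, and let $U$ denote the current span. Call a color of $U$ \emph{leaky} if it has a move $N$ with $|N\cap(S\setminus U)|>\eta|N|$.

Suppose that more than $\eta C$ colors are leaky, and choose one such move for each. Moves have at most $\lambda$ sizes, so for some $a>\eta C/\lambda$ and $d\ge C$ there are $a$ leaky colors whose chosen moves have size $d$. Counted with multiplicity, these $a$ moves contain more than $\eta da$ colors of $S\setminus U$. Let $P$ be the set of colors of $S\setminus U$ that lie in more than $2B$ of these moves. By~\eqref{eq:popular}, the colors outside $P$ contribute at most
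\[
2Bk\le\eta^2C^2/(2\lambda)\le\eta da/2
\]
to the count. Each color of $P$ contributes at most $a$, so $|P|\ge\eta d/2$. We append $P$ to the ladder with price $d/C\le2|P|/(\eta C)$.

Repeat this until at most $\eta C$ colors are leaky. The total price is then at most $2|U|/(\eta C)$. Let $U'$ be the set of colors in $U$ that are not leaky. It is nonempty because $|U|\ge C/2>\eta C$. A move $N$ of a color in $U'$ has at most $\eta|N|$ colors in $S\setminus U$, and at most $\eta C\le\eta|N|$ colors in $U\setminus U'$.
\end{proof}

\subsection{Releasing Colors by Rotations}
\label{sec:cycles}

\begin{definition}[Closed Set]
A nonempty set $S$ of live colors, disjoint from $A(u)$, is \emph{$\theta$-closed} if every move $N$ of every color in $S$ satisfies $|N\setminus S|\le\theta|N|$.
\end{definition}

If $S$ is $\frac12$-closed, then every $c\in S$ satisfies
\begin{equation}
\label{eq:closed}
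|A_0(u^c)\cap S|\ge C/2\qquad\text{and}\qquad|Z(u^c)|\le2|S|.
\end{equation}
In particular $|S|\ge C/2$.

\begin{lemma}[Many Cheap Releases]
\label{lem:cycles}
Every $3\eta$-closed set contains a set $T$ with $|T|\ge C/8$ such that, for every $c\in T$,
\begin{enumerate}
\item[(a)] $|Z(u^c)|\le8|T|$, and
\item[(b)] $c$ is $\big(20|T|/(\eta C)\big)$-releasable at $u^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first shrink the set until each of its colors reaches most of it. We then find many pairs of colors that reach each other, and join their two routes into a cycle.

\textbf{Shrinking.} Let $S$ be the given set. For each $c\in S$, apply Lemma~\ref{lem:grow} to $S$ with base $A_0(u^c)\cap S$, and denote the resulting sets by $U_c$ and $U_c'$. If $|U_c|\le\frac34|S|$ for some $c$, replace $S$ by $U_c'$ and start again.

After $i$ replacements the set is $(3+2i)\eta$-closed. For $i\le3\lambda$ we have $(3+2i)\eta<\frac12$. So~\eqref{eq:closed} holds, and each base is large enough for Lemma~\ref{lem:grow}. After $3\lambda$ replacements we would have $|S|\le(3/4)^{3\lambda}k<2^{-\lambda}qC\le C/2$, contrary to~\eqref{eq:closed}. Hence the process stops earlier, with a $\frac12$-closed set $S$ such that $|U_c|>\frac34|S|$ for all $c\in S$. Each of the final ladders has price at most $p=2|S|/(\eta C)$.

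\textbf{Partners.} Call $c,c'\in S$ \emph{partners} if $c'\in U_c$ and $c\in U_{c'}$. Each of the two conditions fails for fewer than $|S|^2/4$ ordered pairs, so more than $|S|^2/2$ ordered pairs are partners. Let $T$ be the set of colors with at least $|S|/4$ partners. Then $|S|^2/2<|T||S|+|S|^2/4$, and so $|T|>|S|/4\ge C/8$. Part (a) follows from~\eqref{eq:closed}.

\textbf{Rotating.} Let $t=20|T|/(\eta C)$. Then $t\ge5|S|/(\eta C)\ge2p+3$. Fix $c\in T$ and let $w=u^c$, so that $w^c=u$. Let $X$ be a set with $|X|\le B-t$ and $u,w\notin X$. The color $c$ has at least $C/8$ partners, and $C/8>B+1$ by~\eqref{eq:recent}. So it has a partner $c'\ne c$ with $w'=u^{c'}\notin X$.

Let $X_1=X\cup\{u,w,w'\}$, which has size at most $B-2p$. Apply Lemma~\ref{lem:descend} to the ladder of $c$, with target $c'$ and the set $X_1$. We get colors $c_1,\dots,c_r=c'$ with $c_1\in A_0(w)$. Let $X_2$ be the union of $X_1$ and the resulting supports, so that $|X_2|\le B-p$. Apply Lemma~\ref{lem:descend} to the ladder of $c'$, with target $c$ and the set $X_2$. We get colors $c'_1,\dots,c'_s=c$ with $c'_1\in A_0(w')$. Consider the cyclic sequence
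\[
c,\ c_1,\dots,c_{r-1},\ c',\ c'_1,\dots,c'_{s-1}.
\]
The corresponding neighbors of $u$ are $w$, $w'$, and one vertex in each support. They are distinct, so the colors are distinct.

Apply all the patches, using Observation~\ref{obs:disjoint}. No support contains $u$, $w$ or $w'$, so the edges at these three vertices do not change. Now, for every color $b$ of the cyclic sequence, the successor of $b$ is available at $u^b$. Recolor each edge $uu^b$ with the successor of $b$. This permutes colors at $u$, so the coloring stays proper. It also makes $c$ available at $w$.

Let $Y$ be the union of $\{u,w,w'\}$ and the supports. Then $|Y|\le2p+3\le t$, and $Y$ avoids $X\cup F$. Every changed edge has both ends in $Y$. A patch with support $Y_i$, together with its edge to $u$, accounts for at most $|Y_i|$ changed edges. The only other changed edges are $uw$ and $uw'$. So fewer than $|Y|$ edges change, and we have the patch required for (b).
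\end{proof}

\subsection{Spreading Out the Fans}
\label{sec:load}

Fix an end $u_0$ of $e_0$ and a color $\alpha\in A(u_0)$. An edge other than $e_0$ is \emph{changed} in a partial coloring if it is uncolored or its color differs from its color under $\chi$.

\begin{definition}[State]
\label{def:state}
A \emph{state} is a triple $(\psi,u,Y)$, where $u$ is a vertex called the \emph{pivot}, $Y$ is a vertex set, and the following hold.
\begin{enumerate}
\item $\psi$ properly colors all edges of $G$ except for one edge $uv$.
\item The colored edges at $u$ have the same colors under $\psi$ and $\chi$, and the set of colors available at $u$ under $\psi$ is $A(u)\cup\{\alpha\}$.
\item $Y$ contains the ends of $e_0$ and of all changed edges, and there are at most $|Y|$ changed edges.
\end{enumerate}
The state is \emph{usable} if $u\notin F$, the pivot $u$ has at most $\eta C$ neighbors in $F$, and $|Y\setminus F|\le hD$. To \emph{finish} from the state is to find a proper coloring of $G$ with at most $|Y|+D$ changed edges.
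\end{definition}

Note that $u,v\in Y$. The \emph{initial state} is $(\chi,u_0,Y)$, where $Y$ consists of the two ends of $e_0$.

Let $(\psi,u,Y)$ be a usable state with uncolored edge $uv$. All but at most $\eta C$ colors are live at $u$. So at least $C/2$ live colors are available at $v$ under $\psi$. Apply Lemma~\ref{lem:grow} at $u$, with these colors as the base and with $S$ the set of all live colors. We call the result the \emph{entry ladder} of the state, and write $U$ and $U'$ for the two sets given by the lemma. Its price is at most $2k/(\eta C)\le40q\lambda$.

\begin{lemma}[Fan Step]
\label{lem:fan}
If $U$ meets $A(u)\cup\{\alpha\}$, then we can finish from the state. Otherwise the following hold.
\begin{enumerate}
\item[(a)] $U'$ is $3\eta$-closed.
\item[(b)] Let $c\in U$ and $w=u^c$. Let $Q$ be a set of at most $2\ell$ vertices with $w\in Q$ and $Q\cap Y=\emptyset$. Then there is a proper coloring $\psi^+$ of $G-uw$ in which $\alpha$ is available at $u$, and a set $Y^+\supseteq Y$ with $Y^+\cap Q=\emptyset$ and $|Y^+|\le|Y|+40q\lambda$. Apart from $uw$, at most $|Y^+|$ edges are changed in $\psi^+$, and they have both ends in $Y^+$.
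\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, let $c$ be a color of $U$ in $A(u)\cup\{\alpha\}$, and let $Q=\emptyset$. In the second case, let $c$ and $Q$ be as in (b). The set $X=(Y\setminus F)\cup Q$ contains $u$ and has size at most $hD+2\ell=B-40q\lambda$. Lemma~\ref{lem:descend} gives colors $c_1,\dots,c_r=c$, where $c_1$ is available at $v$ under $\psi$. It also gives patches whose supports avoid $X\cup F\supseteq Y\cup Q$. For $i<r$ let $w_i=u^{c_i}$. This vertex lies in a support, so $w_i\ne v$ and the edge $uw_i$ has color $c_i$ under $\psi$.

Apply the patches to $\psi$, using Observation~\ref{obs:disjoint}. Then color $uv$ with $c_1$, and recolor $uw_i$ with $c_{i+1}$ for each $i<r$. The only possible conflict is at $u$, in the color $c$. Let $Y^+$ be the union of $Y$ and the supports. A patch together with its edge $uw_i$ changes at most as many edges as its support has vertices. The edge $uv$ is either $e_0$ or was already changed. So at most $|Y^+|\le|Y|+40q\lambda$ edges are changed.

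In the first case $c$ was available at $u$, so there is no conflict and we have finished. In the second case we remove the conflict by uncoloring $uw$. No $c_i$ equals $\alpha$, so $\alpha$ is still available at $u$. This proves (b).

For (a), note that in the second case $U'$ is disjoint from $A(u)$. Every move $N$ contains at most $\eta C\le\eta|N|$ colors that are not live, so Lemma~\ref{lem:grow} gives $|N\setminus U'|\le3\eta|N|$.
\end{proof}

Let $R$ be a set of usable states with distinct pivots. We identify each state of $R$ with its pivot. Suppose that the second case of Lemma~\ref{lem:fan} holds for all of them. Applying Lemma~\ref{lem:cycles} to $U'$ then gives a set $T_u$ for each $u\in R$. The state $u$ distributes one unit of weight evenly over the vertices $u^c$ with $c\in T_u$. The \emph{load} of a vertex $w$ is the total weight that it receives:
\[
\mathrm{load}(w)=\sum_{u\in R:\ w=u^c\text{ for some }c\in T_u}\frac1{|T_u|}.
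\]

\begin{lemma}[Small Load]
\label{lem:load}
We can either finish from a state of $R$, or find stocks for which the sets $T_u$ are defined and every vertex has load at most $W$.
\end{lemma}

\begin{proof}
Start with $Z(w)=A_0(w)$ for all $w\notin F$. Compute the entry ladders, and finish if Lemma~\ref{lem:fan} allows it. Otherwise compute the sets $T_u$. We show that if some vertex $w$ has load greater than $W$, then it has a stock larger than $Z(w)$. In that case we replace $Z(w)$ and recompute all ladders and all sets $T_u$. Releasability depends only on $\chi$ and $F$, so the other stocks remain valid. There are at most $\lambda n$ replacements, and the lemma follows.

Let $u_1,\dots,u_m$ be the pivots that send weight to $w$, ordered so that the numbers $s_i=|T_{u_i}|$ are nondecreasing. They are distinct neighbors of $w$, so $m\le qC$. Recall that $s_i\ge C/8$. If $i<40s_i/\eta$ for all $i$, then
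\[
\mathrm{load}(w)=\sum_{i=1}^m\frac1{s_i}\ \le\ C\cdot\frac8C+\sum_{C<i\le qC}\frac{40}{\eta i}\ \le\ 8+800\lambda\ln q\ \le\ 8+560\lambda^2\ \le\ W.
\]
So there is an index $i$ with $i\ge40s_i/\eta$. Since $20s_i/\eta\ge C$, some number $d=2^jC$ with $j\ge0$ satisfies
\[
20s_i/\eta\le d\le40s_i/\eta\le i.
\]
The $d$ colors $\chi(u_1w),\dots,\chi(u_dw)$ are distinct. By Lemma~\ref{lem:cycles}(b), each is $(20s_i/(\eta C))$-releasable at $w$, and hence $(d/C)$-releasable at $w$. So they form a stock of $w$. By Lemma~\ref{lem:cycles}(a), its size is $d>8s_i\ge|Z(w)|$.
\end{proof}

\subsection{Doubling the Number of States}
\label{sec:doubling}

For a vertex $w$ and a color $\gamma\in A_0(w)$, consider the edges that have color $\alpha$ or $\gamma$ under $\chi$. Since $\gamma$ is available at $w$, the component of $w$ in this subgraph is a path that starts at $w$. It is the single vertex $w$ if $\alpha\in A(w)$, and otherwise its first edge has color $\alpha$. Let $Q(w,\gamma)$ consist of the first $2\ell$ vertices of this path. If the path has fewer than $2\ell$ vertices, let $Q(w,\gamma)$ be all of it and call it \emph{short}.

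\begin{observation}[Few Paths Through a Vertex]
\label{obs:paths}
Every vertex lies in $Q(w,\gamma)$ for at most $2k\le2qC$ pairs $(w,\gamma)$. Indeed, for each $\gamma$ the vertex lies in one component, and a path has at most two ends.
\end{observation}

A state $(\psi',u',Y')$ \emph{extends} a state $(\psi,u,Y)$ if $Y\subseteq Y'$ and $|Y'\setminus Y|\le D$.

\begin{lemma}[Doubling]
\label{lem:doubling}
Let $R$ be a nonempty set of states with distinct pivots. Let $F$ be a vertex set with $|F|\le2^{1-h}D|R|$, such that $|Y\setminus F|\le hD$ for every state $(\psi,u,Y)$ in $R$. Then we can either finish from a state of $R$, or find $2|R|$ states with distinct pivots, each extending a state of $R$. If $|R|=1$, then $2|R|$ can be replaced by $2C$.
\end{lemma}

\begin{proof}
At most $|F|\Delta/(\eta C)\le|F|q/\eta$ vertices have more than $\eta C$ neighbors in $F$. So all but at most $|F|(1+q/\eta)$ states of $R$ are usable. Apply Lemma~\ref{lem:load} to the usable states. Unless we finish, we get sets $T_u$ for which every load is at most $\Lambda$, where $\Lambda=W$. If $|R|=1$ we instead take $\Lambda=8/C\le W$, which is valid because $|T_u|\ge C/8$.

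\textbf{Options.} An \emph{option} is a triple $(u,c,\gamma)$, where $u$ is a usable state, $c\in T_u$ and $\gamma\in A_0(u^c)$. Its \emph{path} is $Q(u^c,\gamma)$ and its \emph{weight} is $1/(|T_u|C)$. The options of one state have total weight $1$. The options with $u^c=w$ and a given $\gamma$ have total weight at most $\Lambda/C$. So by Observation~\ref{obs:paths},
\begin{equation}
\label{eq:congestion}
\text{the options whose path contains a given vertex have total weight at most }2q\Lambda.
\end{equation}

An option is \emph{blocked} if its path meets the set $Y$ of its own state. Such a path meets $F$ or $Y\setminus F$. By~\eqref{eq:congestion}, the options whose path meets $F$ have total weight at most $2qW|F|$. Now fix a usable state. Its options correspond to distinct pairs $(u^c,\gamma)$, and each has weight at most $8/C^2$. Since $|Y\setminus F|\le B$, Observation~\ref{obs:paths} shows that those whose path meets $Y\setminus F$ have total weight at most
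\[
2qC\cdot B\cdot\frac8{C^2}=\frac{16qB}{C}\le\frac14,
\]
where we used~\eqref{eq:recent}. Therefore, by~\eqref{eq:old}, the unblocked options have total weight at least
\begin{equation}
\label{eq:unblocked}
|R|-|F|\,(1+q/\eta+2qW)-|R|/4\ \ge\ |R|/2.
\end{equation}

\textbf{Following an unblocked option.} Let $(u,c,\gamma)$ be unblocked, and let $w=u^c$ and $Q=Q(w,\gamma)$. Lemma~\ref{lem:fan}(b) gives a coloring $\psi^+$ and a set $Y^+$ disjoint from $Q$. Every edge other than $uw$ that has an end in $Q$ is colored in $\psi^+$ as in $\chi$. The edge $uw$ is uncolored, and its color $c$ under $\chi$ is neither $\alpha$ nor $\gamma$. Also, $\alpha$ is available at $u$, and $u\notin Q$.

If $Q$ is short, swap $\alpha$ and $\gamma$ along it and color $uw$ with $\alpha$. This gives a proper coloring of $G$ with at most $|Y^+|+|Q|\le|Y|+D$ changed edges, so we have finished.

Otherwise, write the path as $x_1,y_1,\dots,x_\ell,y_\ell$ with $x_1=w$. The edges $x_jy_j$ have color $\alpha$, and the edges $y_jx_{j+1}$ have color $\gamma$. For any $j\le\ell$, we may uncolor $x_jy_j$, swap $\alpha$ and $\gamma$ on the part of the path from $x_1$ to $x_j$, and color $uw$ with $\alpha$. The result is a proper coloring of $G-x_jy_j$. The only changed edge at $y_j$ is $x_jy_j$, which had color $\alpha$. Add the $2j$ vertices $x_1,y_1,\dots,x_j,y_j$ to $Y^+$. They account for $uw$ and the $2j-1$ changed edges of the path. So we obtain a state with pivot $y_j$ that extends the state $u$.

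\textbf{Counting the new pivots.} Suppose that no unblocked option has a short path. Then each unblocked option offers $\ell$ distinct pivots. By~\eqref{eq:congestion} and~\eqref{eq:unblocked}, the number of distinct vertices offered as pivots is at least
\[
\frac{(|R|/2)\,\ell}{2q\Lambda}=2|R|\cdot\frac W\Lambda.
\]
This equals $2|R|$ when $\Lambda=W$. When $|R|=1$ and $\Lambda=8/C$, it equals $WC/4\ge2C$. We keep one state for each of the required number of pivots.
\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{alg:main} applies Lemma~\ref{lem:doubling} repeatedly. The \emph{new vertices} of a state are the vertices that it adds to the set $Y$ of the state it extends. For the initial state, they are the two ends of $e_0$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A graph $G$, an edge $e_0$, and a proper $(\Delta+C)$ edge coloring $\chi$ of $G-e_0$.}
\KwOut{A proper $(\Delta+C)$ edge coloring of $G$.}
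Let $R_0$ consist of the initial state.\;
\For{$i=0,1,2,\dots$}{
Let $F_i$ be the set of new vertices of all states in $R_0,\dots,R_{i-h}$ (empty if $i<h$).\;
Apply Lemma~\ref{lem:doubling} to $R_i$ and $F_i$, starting from fresh stocks.\;
\lIf{it finishes}{\Return the resulting coloring.}
Let $R_{i+1}$ be the $2^{i+1}C$ states that it finds.\;
}
\caption{Extending a coloring with releases.}
\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The lemma applies.} We have $|R_0|=1$ and $|R_i|=2^iC$ for $i\ge1$. Every state has at most $D$ new vertices. Hence, for $i\ge h$,
\[
|F_i|\le D\sum_{j=0}^{i-h}2^jC\le2^{1-h}D|R_i|,
\]
and $F_i$ is empty for $i<h$. The set $Y$ of a state in $R_i$ is the union of the new vertices of that state and of its ancestors. Those outside $F_i$ come from at most $h$ generations, so $|Y\setminus F_i|\le hD$.

\textbf{Recourse.} The states of $R_i$ have distinct pivots, so $2^iC\le n$ whenever $R_i$ is constructed and $i\ge1$. The algorithm therefore finishes in some round $i\le\log(2+n/C)$. A state of $R_i$ has $|Y|\le(i+1)D$, so the output has at most $(i+2)D$ changed edges. Since $D\le10^4q\lambda^2$, $q=O(\Delta/C)$ and $\lambda=O(\log(2\Delta/C))$, this is the claimed bound.

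\textbf{Running time.} Each round has at most $n$ states and at most $\lambda n$ replacements of stocks. The ladders, the sets $T_u$, the loads and the options are all computed by the explicit procedures above, in polynomial time and without constructing any patch.

Patches are needed only when we apply Lemma~\ref{lem:fan} to finish or to build a new state. The algorithm never has to test Definition~\ref{def:releasable}. Whenever it replaces a stock, it stores the ladders that were used in Lemma~\ref{lem:cycles}, along with the stocks on which they were built. Given a set $X$, it produces a release by following the proof of that lemma, with recursive calls to releases from earlier stocks. Each call releases a color at its own vertex, which belongs to the final support and is avoided by all other calls that it makes. Calls in different branches have disjoint supports. So a release with a support of size $t$ makes at most $t$ calls, each of which does polynomial work.
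\end{proof}

\end{document}
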